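\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of sharp bounds for polar factors]
{An elementary proof of the sharp Frobenius-norm perturbation bounds
for polar factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhang found the best constant, for prescribed singular values,
in the Frobenius-norm perturbation bound for the subunitary polar
factor. Their proof solves a linear-fractional program over the
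polytope of signed doubly substochastic matrices. We give a short proof
of the bound and of its sharpness that uses only the singular value
decomposition, summation by parts and the Cauchy--Schwarz inequality.
It rests on one estimate for the inner products of truncated polar
factors, which the extremal matrices attain at all truncation levels at
once. The sharp lower bound follows by a change of sign. We also
include short proofs of the two sharp bounds for the positive factor.
\end{abstract}

\subjclass[2020]{15A45, 15A60, 15A18, 47A55}
\keywords{Generalized polar decomposition, subunitary polar factor,
perturbation bound, Frobenius norm, summation by parts}

\maketitle

\section{Introduction}

We write $\mathbb C_r^{m\times n}$ for the set of complex $m\times n$
matrices of rank $r$. Matrices carry the real inner product
$\ip XY=\Re\tr(Y^*X)$, whose norm is the Frobenius norm $\|\cdot\|_F$,
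and $|X|=(X^*X)^{1/2}$. A contraction is a matrix of spectral norm at
most $1$. For real $x$ we put $x_+=\max\{x,0\}$.

Throughout, $1\le r\le s$, and the matrices
$A\in\mathbb C_r^{m\times n}$ and $\wt A=A+E\in\mathbb C_s^{m\times n}$
have singular value decompositions
\begin{equation}\label{svd}
A=\sum_{j=1}^r\sigma_ju_jv_j^*,\qquad
\wt A=\sum_{i=1}^s\wt\sigma_i\wt u_i\wt v_i^{\,*},
\end{equation}
with $\sigma_1\ge\dots\ge\sigma_r>0$ and
$\wt\sigma_1\ge\dots\ge\wt\sigma_s>0$. Their canonical generalized
polar decompositions \cite{SC89} are
\begin{equation}\label{gpd}
A=QH,\qquad \wt A=\wt Q\wt H.
\end{equation}
Here $H=|A|$ and $\wt H=|\wt A|$ are the positive factors, and the
partial isometries $Q=\sum_ju_jv_j^*$ and
$\wt Q=\sum_i\wt u_i\wt v_i^{\,*}$ are the subunitary factors.

The standard estimates for $Q-\wt Q$ involve only the smallest nonzero
singular values. The first one below is due to Li and Sun \cite{LS02},
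the second to Chen and Li \cite{CL08}.

\begin{thm}[Li--Sun, Chen--Li]\label{classicalQ}
The subunitary factors in \eqref{gpd} satisfy
\[
\|Q-\wt Q\|_F\le\frac{2\|E\|_F}{\sigma_r+\wt\sigma_r}
\quad\text{if }r=s,
\qquad
\|Q-\wt Q\|_F\le\frac{\|E\|_F}{\min\{\sigma_r,\wt\sigma_s\}}
\quad\text{in general}.
\]
\end{thm}

For the positive factor there is an absolute constant \cite{AY81}.

\begin{thm}[Araki--Yamagami]\label{classicalH}
The positive factors in \eqref{gpd} satisfy
$\|H-\wt H\|_F\le\sqrt2\,\|E\|_F$.
\end{thm}

Xu and Zhang \cite{XZ25} sharpened both theorems by taking all the
singular values into account. To state their results, put
\[
F=\sum_{j=1}^r\sigma_j^2+\sum_{i=1}^s\wt\sigma_i^2,\qquad
G=\sum_{j=1}^r\sigma_j\wt\sigma_j,
\]
so that $F\ge2G>0$, and for $k=0,1,\dots,r$ put
\[
D_k=\sum_{j=1}^{r-k}(\sigma_j-\wt\sigma_j)^2
+\sum_{j=r-k+1}^{s-k}\wt\sigma_j^2
+\sum_{j=1}^{k}(\sigma_{r+1-j}+\wt\sigma_{s-k+j})^2 .
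\]
Fractions whose denominator vanishes are left out of all maxima and
minima. The main theorem of \cite{XZ25}, and the subject of this note,
is the following.

\begin{thm}[Xu--Zhang]\label{main}
The subunitary factors in \eqref{gpd} satisfy
\[
\|Q-\wt Q\|_F\le
\sqrt{\max_{0\le k\le r}\frac{s-r+4k}{D_k}}\;\|E\|_F .
\]
For any two lists of singular values and any maximizing index $k$, the
diagonal pair $(A_k,B)$ in \eqref{model} below gives equality with
$E\ne0$.
\end{thm}

It has a companion for the positive factor.

\begin{thm}[Xu--Zhang]\label{positive}
The positive factors in \eqref{gpd} satisfy
\[
\|H-\wt H\|_F\le\sqrt{\frac{F-\sqrt{F^2-2GF}}{G}}\;\|E\|_F .
\]
Suppose that $n\ge r+s$. If $F>2G$, some pair with the given singular
values gives equality. If $F=2G$, equality forces $E=0$, but the
constant cannot be lowered.
\end{thm}

The same paper contains sharp lower bounds. For $k=0,1,\dots,r$ put
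\[
L_k=\sum_{j=1}^{k}(\sigma_j+\wt\sigma_j)^2
+\sum_{j=k+1}^{s-r+k}\wt\sigma_j^2
+\sum_{j=1}^{r-k}(\sigma_{r+1-j}-\wt\sigma_{s-r+k+j})^2 .
\]

\begin{thm}[Xu--Zhang]\label{lower}
The factors in \eqref{gpd} satisfy
\[
\|Q-\wt Q\|_F\ge\sqrt{\min_{0\le k\le r}\frac{s-r+4k}{L_k}}\;\|E\|_F,
\qquad
\|H-\wt H\|_F\ge\sqrt{\frac{F-2G}{F+2G}}\;\|E\|_F .
\]
For any two lists of singular values, each bound is attained with
$E\ne0$.
\end{thm}

The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{XZ25}. It treats $\|Q-\wt Q\|_F^2/\|E\|_F^2$ as a
linear-fractional function on a polytope, and passes to signed
subpermutation matrices by a version of Birkhoff's theorem. (A related
reduction was used by Andersson, Carlsson and Perfekt \cite{ACP16}.)
Exchange arguments and the rearrangement inequality leave a
two-parameter family, and a monotone walk through that family leaves
the $r+1$ candidates in the theorem. The optimization is then repeated
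for the lower bound.

Our proof needs none of these steps. We keep the distance between $Q$
and $\wt Q$ fixed and estimate $\|E\|_F$ from below, term by term. This
gives a more precise inequality, of which Theorem~\ref{main} is an
immediate consequence. Let $D\colon[0,r]\to\mathbb R$ be the function
that is affine between consecutive integers and has $D(k)=D_k$.

\begin{thm}\label{polygon}
Define $t$ by $\|Q-\wt Q\|_F^2=s-r+4t$. Then $0\le t\le r$ and
\[
\|E\|_F^2\ge D(t).
\]
\end{thm}

\begin{rem}
Summation by parts in both lists of singular values is a classical way
to prove von Neumann's trace inequality; see Mirsky \cite{Mir75},
Grigorieff \cite{Gri91}, and the layer decomposition in
\cite[Section~3]{BZ26}. In our notation that argument uses the bound
\eqref{first} below. What we add is the pair of bounds \eqref{second}
and \eqref{third}, which depend on $t$, and the observation that a
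single diagonal pair attains the best of the three bounds in every
term. The bounds are analogous to the Fr\'echet--Hoeffding bounds for a
joint distribution function. All the extremal pairs are those of
\cite{XZ25}. For the positive factor we claim no new idea: we use the
same Cauchy--Schwarz estimate as \cite{XZ25} (see also
\cite{Bau11,LZ22}), written as a sum of squares.
\end{rem}

\noindent\textbf{Organization of this paper.}
Section~\ref{s2} contains the termwise estimate, its case of equality,
and a lemma needed only for the positive factor. Section~\ref{s3}
deduces Theorems~\ref{main}--\ref{polygon}. No result of the papers
cited above is used in the proofs.

\section{Basic Lemmas}\label{s2}

If $P$ is a partial isometry and $C$ is a contraction, then
\begin{equation}\label{rank}
|\ip PC|\le\rank P .
\end{equation}
Indeed, $P$ is a sum of $\rank P$ matrices $uv^*$ with unit vectors
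$u,v$, and $|\ip{uv^*}{C}|\le|u^*Cv|\le1$.

For $1\le p\le r$ and $1\le q\le s$, define from \eqref{svd} the
truncated polar factors
\[
Q_p=\sum_{j=1}^pu_jv_j^*,\qquad
\wt Q_q=\sum_{i=1}^q\wt u_i\wt v_i^{\,*}.
\]
With $\sigma_{r+1}=\wt\sigma_{s+1}=0$, summation by parts gives
$A=\sum_p(\sigma_p-\sigma_{p+1})Q_p$, and likewise for $\wt A$. Hence
\begin{equation}\label{parts}
\ip A{\wt A}=\sum_{p=1}^r\sum_{q=1}^sw_{pq}\ip{Q_p}{\wt Q_q},
\qquad
w_{pq}=(\sigma_p-\sigma_{p+1})(\wt\sigma_q-\wt\sigma_{q+1})\ge0 .
\end{equation}
Since $\|Q-\wt Q\|_F^2=r+s-2\ip Q{\wt Q}$, the number $t$ of
Theorem~\ref{polygon} is determined by
\begin{equation}\label{deft}
\ip Q{\wt Q}=r-2t,
\end{equation}
and $0\le t\le r$ by \eqref{rank}. The key lemma bounds each term of
\eqref{parts} in terms of $t$.

\begin{lem}\label{key}
Let $1\le p\le r$, $1\le q\le s$ and $d=(r-p)+(s-q)$. Then
\[
\ip{Q_p}{\wt Q_q}\le\mu_{pq}(t):=\min\{p,q,r-t\}-(t-d)_+ .
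\]
\end{lem}

\begin{proof}
Put $x=\ip{Q_p}{\wt Q_q}$. The matrices $Q_p$, $Q-Q_p$, $\wt Q_q$ and
$\wt Q-\wt Q_q$ are partial isometries of ranks $p$, $r-p$, $q$ and
$s-q$, and $2\wt Q_q-\wt Q=\sum_i\pm\wt u_i\wt v_i^{\,*}$ is a
contraction. So \eqref{rank} and \eqref{deft} give
\begin{align}
x&\le\min\{p,q\},\label{first}\\
2x-(r-2t)&=\ip{Q_p}{2\wt Q_q-\wt Q}-\ip{Q-Q_p}{\wt Q}
\le p+(r-p)=r,\label{second}\\
x-(r-2t)&=-\ip{Q-Q_p}{\wt Q}-\ip{Q_p}{\wt Q-\wt Q_q}\le d.\label{third}
\end{align}
The first two lines say that $x\le\min\{p,q,r-t\}$, which is the claim
when $t\le d$. When $t>d$, we have $r-t<r-d=p+q-s\le\min\{p,q\}$. Then
$\mu_{pq}(t)=r-2t+d$, and the claim is \eqref{third}.
\end{proof}

For $k=0,1,\dots,r$, consider the $s\times s$ matrices
\begin{equation}\label{model}
\begin{aligned}
A_k&=\diag(\sigma_1,\dots,\sigma_{r-k},
\underbrace{0,\dots,0}_{s-r},
\underbrace{-\sigma_r,-\sigma_{r-1},\dots,-\sigma_{r-k+1}}_{k}),\\
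B&=\diag(\wt\sigma_1,\dots,\wt\sigma_s),
\end{aligned}
\end{equation}
bordered by zeros to size $m\times n$. They have the prescribed
singular values. In their decompositions \eqref{svd}, we take the $j$th
term to be the diagonal entry labelled $\pm\sigma_j$, respectively
$\wt\sigma_j$.

\begin{lem}\label{equality}
The pair $(A,\wt A)=(A_k,B)$ has $\|E\|_F^2=D_k$ and $t=k$, and it
satisfies $\ip{Q_p}{\wt Q_q}=\mu_{pq}(k)$ for all $p$ and $q$.
\end{lem}

\begin{proof}
The formulas $\|E\|_F^2=D_k$ and $\ip Q{\wt Q}=(r-k)-k$ are read off
from the diagonals. The number $\ip{Q_p}{\wt Q_q}$ counts, with their
signs, those of $\sigma_1,\dots,\sigma_p$ that stand in the first $q$
diagonal positions of $A_k$. The positive entries contribute
$\min\{p,q,r-k\}$. For $1\le j\le k$, the entry $-\sigma_{r+1-j}$
stands in position $s-k+j$, so it is counted exactly when
$r-p<j\le k-(s-q)$. There are $(k-d)_+$ such $j$.
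\end{proof}

The last lemma is not used for the subunitary factor. Put
$M=\ip A{\wt A}$ and $N=\ip H{\wt H}$, so that
\begin{equation}\label{MN}
\|E\|_F^2=F-2M,\qquad \|H-\wt H\|_F^2=F-2N .
\end{equation}

\begin{lem}\label{quadratic}
We have $|M|\le G$ and $N\le G$, and the polynomial
$\varphi(x)=Gx^2-2Mx+N$ is nonnegative on $\mathbb R$.
\end{lem}

\begin{proof}
By \eqref{rank} and \eqref{parts},
\[
|M|\le\sum_{p,q}w_{pq}\min\{p,q\}
=\sum_{j=1}^r\ \sum_{p,q\ge j}w_{pq}=G;
\]
this is von Neumann's inequality. The pairs $(H,\wt H)$ and
$(|A^*|,|\wt A^*|)$ have the same nonzero singular values as
$(A,\wt A)$, so their inner products are also at most $G$. Therefore,
for real $x$,
\[
0\le\sum_{i=1}^s\sum_{j=1}^r\wt\sigma_i\sigma_j
\bigl|x\,\wt u_i^{\,*}u_j-\wt v_i^{\,*}v_j\bigr|^2
=x^2\ip{|A^*|}{|\wt A^*|}-2Mx+N\le\varphi(x).\qedhere
\]
\end{proof}

\section{Proofs of Main Results}\label{s3}

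\noindent\textbf{Proof of Theorems~\ref{polygon} and~\ref{main}.}
By \eqref{parts} and Lemma~\ref{key},
\[
\|E\|_F^2=F-2\ip A{\wt A}\ge F-2\sum_{p,q}w_{pq}\,\mu_{pq}(t).
\]
The right-hand side depends only on $t$ and the singular values. By
Lemma~\ref{equality} and \eqref{parts}, its value at $t=k$ is $D_k$. It
is affine in $t$ between consecutive integers, because $\mu_{pq}$
changes slope only at the integers $r-\min\{p,q\}$ and $(r-p)+(s-q)$.
So it equals $D(t)$, and Theorem~\ref{polygon} is proved.

Let $c$ be the maximum in Theorem~\ref{main}; it is defined and
positive because $D_r>0$. We have $s-r+4k\le cD_k$ for every
$k=0,\dots,r$. This includes the case $D_k=0$, since then $A_k=B$, so
that the squared distance $s-r+4k$ between their subunitary factors is
$0$. Linear interpolation gives
\[
\|Q-\wt Q\|_F^2=s-r+4t\le cD(t)\le c\,\|E\|_F^2 .
\]
If $k$ is a maximizing index, Lemma~\ref{equality} shows that
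$(A_k,B)$ gives equality, with $\|E\|_F^2=D_k>0$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{positive}.}
The number
\[
\alpha=\frac{F-\sqrt{F^2-2GF}}{2G}=\frac{F}{F+\sqrt{F^2-2GF}}\in(0,1]
\]
satisfies $(2\alpha-1)F=2G\alpha^2$. By \eqref{MN} and
Lemma~\ref{quadratic},
\begin{equation}\label{gap}
2\alpha\|E\|_F^2-\|H-\wt H\|_F^2=2\varphi(\alpha)\ge0,
\end{equation}
which is the stated bound.

Suppose that $n\ge r+s$. Let $(e_i)$ and $(f_i)$ be the standard bases
of $\mathbb C^m$ and $\mathbb C^n$, and for $0\le y\le1$ take
\[
A=\sum_{j=1}^r\sigma_je_j\bigl(yf_j+\sqrt{1-y^2}\,f_{s+j}\bigr)^*,
\qquad \wt A=B .
\]
Then $M=yG$ and $N=y^2G$, so $\varphi(x)=G(x-y)^2$. If $F>2G$, the
choice $y=\alpha$ gives equality in \eqref{gap}, and
$\|E\|_F^2\ge F-2G>0$.

If $F=2G$, then $\alpha=1$. For $y<1$ the pair above has
$\|H-\wt H\|_F^2/\|E\|_F^2=1+y$, which tends to $2$ as $y\to1$. On the
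other hand, for an arbitrary pair, equality in \eqref{gap} means that
the nonnegative polynomial $\varphi$ vanishes at $1$. Then
$0=\varphi'(1)=2G-2M=\|E\|_F^2$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{lower}.}
Replacing $A$ by $-A$ replaces $Q$ by $-Q$, and hence $t$ by $r-t$, by
\eqref{deft}. The parallelogram law and Theorem~\ref{polygon} for the
pair $(-A,\wt A)$ give
\[
\|E\|_F^2=2F-\|A+\wt A\|_F^2\le 2F-D(r-t)=:L(t).
\]
The function $L$ is affine between consecutive integers, and
$L(k)=\|A_{r-k}+B\|_F^2=L_k$. Let $c'\ge0$ be the minimum in the
theorem; it is defined because $L_r>0$. Then $c'L_k\le s-r+4k$ for
every $k$, trivially so if $L_k=0$. Linear interpolation gives
\[
c'\|E\|_F^2\le c'L(t)\le s-r+4t=\|Q-\wt Q\|_F^2 .
\]
If $k$ is a minimizing index, the pair $(-A_{r-k},B)$ has $t=k$ and
$\|E\|_F^2=L_k>0$, so it gives equality.

For the positive factor, \eqref{MN} and Lemma~\ref{quadratic} give
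$\|H-\wt H\|_F^2\ge F-2G$ and $\|E\|_F^2\le F+2G$. These imply the
second bound, and both are equalities for the pair $(-A_0,B)$.\qed

\end{document}
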